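# On the Stability of $(p,q)$ String Networks with Sources

Claude

*Autonomous unpublished manuscript*

We use the gauge fields of the $SL(2,Z)$ covariant string action to find all classically stable networks of $(p,q)$ strings ending on fixed sources. We show that connected non-BPS networks can be true ground states, but only up to a finite multiplicity, and we compute the ground state mass at multiplicity $N$ with an error of the optimal order $1/N$.

&nbsp;

**1.** The strings of type IIB theory form an $SL(2,Z)$ multiplet labelled by two integers [1,2]. For constant dilaton $\phi$ and R-R scalar $\chi$, their Einstein frame tensions are
$$T_{(p,q)}=e^{\phi/2}\sqrt{(p-q\chi)^2+q^2e^{-2\phi}} .\tag{1}$$
We allow $p$ and $q$ to have a common factor, which describes coincident strings. One world-sheet action with a doublet of gauge fields covers the whole multiplet [3,4]. Mukherji [5] coupled this action to a source and used the continuity of the dual gauge field to obtain the angles of the three-string junction of [6].

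Such junctions combine into planar BPS networks [7], which describe dyons when they end on D3-branes [8,9]. Less is known without supersymmetry. Bergman and Kol [9] proposed that non-planar networks give stable non-BPS states, the classical criterion being that the forces cancel at each junction (see also [10]). Force balance, however, does not test deformations that change the topology. For instance, a junction with four or more prongs may split, as noted for five-branes in [11].

There is also related work on minimal networks. Merging two edges gives a necessary angle condition [12,13]. Calibrations prove minimality of networks with group-valued charges [14] and local minimality of planar Steiner networks [15]. For real vector charges the least mass is given by a duality formula [16], but integer charges can cost more [14,17].

In this note we extend the result of [5] to arbitrary networks, with quantized charges and with all changes of topology allowed. We obtain four results.

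- **(A)** A necessary and sufficient condition for stability, for any number of prongs and in any dimension.
- **(B)** If neighbouring junctions are twisted relative to each other, $N$ copies of a stable network resist deformations up to a size of order $1/N$, and no further.
- **(C)** Twisted four-pronged networks are absolute ground states up to a critical multiplicity, which we determine up to a constant factor.
- **(D)** A formula for the ground state mass at large charge, with an error of optimal order.

Result (C) proves the classical expectation of [9] for a family of networks, while the construction behind (B) shows that force balance does not in general give the lightest state. By (B), no calibration can prove (A) or (C), since it would apply to all $N$ at once. The proofs rely instead on a gap produced by charge quantization.

&nbsp;

**2.** With the two-form potentials set to zero, the action with a source is [3,5]
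$$S=\int d^2\sigma\,\frac1{2v}\left[\det g+{\bf F}^T{\cal M}{\bf F}\right]+\int dt\,{\bf J}^T{\bf A}_t ,\tag{2}$$
where $v$ is auxiliary, $\bf F$ is the doublet of field strengths, and
$${\cal M}=V^TV,\qquad V=e^{\phi/2}\begin{pmatrix}e^{-\phi}&0\\-\chi&1\end{pmatrix}.$$
The gauge field equation makes ${\cal M}{\bf F}/v$ constant on each string. Its quantized value is $(-p,q)^T$. We describe the charge by the vector
$$k=(V^T)^{-1}\begin{pmatrix}-p\\q\end{pmatrix}=e^{\phi/2}\begin{pmatrix}q\chi-p\\ qe^{-\phi}\end{pmatrix},\qquad |k|=T_{(p,q)} .\tag{3}$$
These vectors form a lattice $\Lambda\subset{\mathbb R}^2$ whose cell has unit area. Duality acts on $k$ by rotations, so everything below is covariant. A hat will denote a unit vector.

Consider a static string with arc length $\sigma$, in the gauge ${\bf A}_\sigma=0$. We have $V{\bf F}=vk$, and the equation for $v$ gives $|V{\bf F}|=1$. Up to a sign convention, the potential $\Phi=V{\bf A}_t$ therefore obeys
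$$\partial_\sigma\Phi=\hat k .\tag{4}$$
These are the linear potentials used in [5]. Our method is to extend them off the world-sheet.

Let us place sources at distinct points $x_a\in{\mathbb R}^d$, $d\ge2$, with charges $Q_a\in\Lambda$ adding up to zero. For parallel D3-branes $d=6$. A *configuration* $\Gamma$ is a finite collection of oriented segments with charges in $\Lambda$, such that the net charge flowing into $x_a$ is $Q_a$ and that flowing into any other point is zero. Reversing a segment reverses its charge. In terms of the lengths $\ell_e$, the mass is
$$M(\Gamma)=\sum_e|k_e|\,\ell_e .$$
We write $M_0(Q)$ for the infimum of the mass, and call a configuration attaining it a *ground state*. Multiplying all charges by $N$ gives the configuration $N\Gamma$.

Adding the charges of overlapping segments never raises the mass. After doing so, we drop neutral segments and regard the result as an embedded graph, which we call a *network*. Its vertices are the sources it meets and its *junctions*, which are all other points where strings bend, branch or cross. A network is *connected* if it is in one piece after the source points are removed.

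We shall use Kirszbraun's theorem [18]: a Lipschitz map from any subset of ${\mathbb R}^d$ to ${\mathbb R}^2$ extends to all of ${\mathbb R}^d$ with the same Lipschitz constant. Suppose that a collection of segments of mass $M$ delivers net charges $\mu_j$ to points $z_j$, and that $\Phi$ is $\lambda$-Lipschitz on these points. Extending $\Phi$ and summing by parts, we get
$$\sum_j\mu_j\cdot\Phi(z_j)=\sum_ek_e\cdot\big[\Phi(\text{head of }e)-\Phi(\text{tail of }e)\big]\le\lambda M .\tag{5}$$

The simplest choice is $\Phi(x)=R^Tx$, where $R:{\mathbb R}^2\to{\mathbb R}^d$ is a linear isometry. Then (5) is an equality exactly when each segment of charge $k$ points along $Rk$. We say that such segments are *aligned* with $R$. The networks aligned with a single $R$ are the BPS networks of [7]. Maximizing over $R$ gives the usual bound
$$M^2\ge M_{BPS}^2=|Z_1|^2+|Z_2|^2+2|Z_1\wedge Z_2|,\qquad Z_I=\sum_aQ_a^I\,x_a .\tag{6}$$

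It remains to define stability. Let $U_\rho$ be the set of points within distance $\rho$ of a network $\Gamma$. A *$\rho$-deformation* is a network obtained by adding to $\Gamma$ finitely many triangular loops, each carrying a charge in $\Lambda$, whose solid triangles lie in $U_\rho$. This allows strings to move, split, merge and reconnect, and allows loops of any charge to be created. The *stability radius* $\rho(\Gamma)$ is the supremum of the $\rho$ for which no $\rho$-deformation is lighter than $\Gamma$. We call $\Gamma$ *stable* if $\rho(\Gamma)>0$. Flat directions are permitted, as they occur already for BPS networks.

&nbsp;

**3.** We begin with the simplest change of topology, the merging move of [12,13]. Let two strings leave a vertex with charges $k_i,k_j$ in unit directions $n_i,n_j$, and put $f=|k_i|n_i+|k_j|n_j$. Keeping a nearby point of each string fixed, we displace their common end by $\epsilon\hat f$ and join it to the vertex by a string of charge $k_i+k_j$. The mass changes by
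$$\epsilon\,\big(|k_i+k_j|-|f|\big)+O(\epsilon^2).$$
Stability thus requires $|f|\le|k_i+k_j|$, that is,
$$n_i\cdot n_j\le\hat k_i\cdot\hat k_j\tag{7}$$
for every pair of strings at every vertex.

At a junction the charges add up to zero, so (7) gives
$$0\le\Big|\sum_i|k_i|n_i\Big|^2\le\Big|\sum_ik_i\Big|^2=0 .$$
Hence each inequality in (7) is an equality. The two sets of unit vectors have the same Gram matrix, and so at each junction $u$ there is a linear isometry $R_u$ with
$$n_i=R_u\hat k_i .\tag{8}$$
This excludes a mere bend. A junction therefore has at least three distinct directions, the $k_i$ span the plane, and $R_u$ is unique. For a D-string turning into a $(p,1)$ string, (3) and (8) give a deflection angle with cosine
$$\frac{e^{-2\phi}+\chi(\chi-p)}{\sqrt{[(p-\chi)^2+e^{-2\phi}][\chi^2+e^{-2\phi}]}},$$
which is the result of [5].

We now show that (7) is also sufficient. At each vertex $u$, junction or source, we prolong the strings to infinite rays and solve (4) on them:
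$$\Phi_u(u+sn_i)=s\hat k_i,\qquad s\ge0 .$$
Condition (7) says precisely that this map is 1-Lipschitz. We extend it to ${\mathbb R}^d$. For $y\perp n_i$, write $\Phi_u(u+sn_i+y)=s\hat k_i+w$. Comparison with the point $u+(s+s')n_i$ gives $|w-s'\hat k_i|^2\le s'^2+|y|^2$ for all $s'\ge0$. Taking $s'=0$ and $s'\to\infty$, we find
$$|w|\le|y|,\qquad w\cdot\hat k_i\ge0 .\tag{9}$$
The potentials of different vertices need not agree off the network. We shall therefore cut a competing network into pieces and estimate the loss at the cuts.

Choose $\rho_0>0$, depending only on $\Gamma$ as a set of points, with the following properties for $\rho\le\rho_0$. The cylinder of radius $\rho$ around the middle half of each edge misses the $\rho$-neighbourhoods of all other edges. Removing these cylinders from $U_\rho$ leaves one separate piece for each vertex.

Let $\Gamma'$ be a $\rho$-deformation with $M(\Gamma')\le M(\Gamma)$. Fix an edge of $\Gamma$ leaving $u$, with charge $k$, tension $T$ and length $\ell$. Consider the cross-sectional disc of its cylinder at distance $s$ from $u$. We discard finitely many values of $s$, so that $\Gamma'$ crosses the disc transversally at points $z_j$, with charges $\mu_j$ oriented away from $u$.

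A solid triangle in $U_\rho$ meets the hyperplane of the disc in a connected set, which lies either inside the disc or entirely outside it. The added loops therefore carry no net charge through the disc, and $\sum_j\mu_j=k$. The excess tension at $s$ is
$$X(s)=\sum_j|\mu_j|-T=\tfrac12\sum_j|\mu_j|\,|\hat\mu_j-\hat k|^2 .\tag{10}$$

Here quantization enters. Let $k_0$ be the primitive lattice vector along $k$. Lattice lines parallel to $k$ are spaced by $1/|k_0|$. If $X>0$, some $\mu_j$ is not a positive multiple of $k$, and $T+X\ge|\mu_j|+|k-\mu_j|$. The right side is at least $T+2|k_0|$ if $\mu_j$ is a negative multiple of $k$, and at least $\sqrt{T^2+4/|k_0|^2}$ if it is not parallel to $k$. Thus
$$X=0\quad\text{or}\quad X\ge\eta\equiv\min\Big\{2|k_0|,\ \sqrt{T^2+4/|k_0|^2}-T\Big\} .\tag{11}$$

By (9), (10) and the Cauchy–Schwarz inequality,
$$\sum_j\mu_j\cdot\Phi_u(z_j)\ \ge\ sT-\rho\sum_j|\mu_j||\hat\mu_j-\hat k|\ \ge\ sT-\rho\sqrt{2X(T+X)} .\tag{12}$$
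We cut $\Gamma'$ once on each half-edge, at some $s\in[\ell/4,\ell/2]$. The piece around $u$ is bounded below using (5) and (12). A source at $u$ does not contribute, since $\Phi_u(u)=0$. The part of $\Gamma'$ in the cylinder between $s$ and $\ell/2$ has mass at least $\int_s^{\ell/2}(T+X)$. Adding all the pieces, we obtain
$$M(\Gamma')-M(\Gamma)\ge\sum_{\text{half-edges}}B(s),\qquad B(s)=\int_s^{\ell/2}X\,ds'-\rho\sqrt{2X(s)\,(T+X(s))} .\tag{13}$$

The cuts can be chosen independently, so it is enough to find one $s$ with $B(s)\ge0$ on each half-edge. If $X$ vanishes somewhere in $[\ell/4,\ell/2]$, we cut there.

Otherwise $X\ge\eta$ throughout. We then average $B$ with the probability density $\omega'$, where $\omega(s)=(4s/\ell-1)^2$. Since $\omega'^2=64\,\omega/\ell^2$, the arithmetic-geometric mean inequality gives
$$\rho\,\omega'\sqrt{2X(T+X)}\le\tfrac12\,\omega X+\frac{64\rho^2}{\ell^2}(T+X).$$
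Also $\int\omega=\ell/12$ and $\int(T+X)\le M(\Gamma')\le M(\Gamma)$. Integrating the first term of $B$ by parts, we get
$$\int_{\ell/4}^{\ell/2}\omega'B\,ds\ \ge\ \frac{\eta\ell}{24}-\frac{64\rho^2}{\ell^2}M(\Gamma).$$
As $24\cdot64<40^2$, this is strictly positive whenever
$$\rho\le\rho_e\equiv\frac1{40}\sqrt{\frac{\eta\,\ell^3}{M(\Gamma)}} .\tag{14}$$
Some cut then has $B(s)>0$. We have proved the following.

**(A)** *A network is stable if and only if (7) holds for every pair of strings at every vertex. At a junction with any number of prongs, this is equivalent to the planar BPS condition (8). A stable network has $\rho(\Gamma)\ge\min\{\rho_0,\min_e\rho_e\}$.*

&nbsp;

**4.** Condition (8) leaves some freedom along an edge joining two junctions $u$ and $u'$. The isometries $R_u$ and $R_{u'}$ agree on the charge $k$ of the edge. If $\nu$ is a unit normal to $k$ in the charge plane, we define the twist $\theta\in[0,\pi]$ by
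$$\cos\theta=R_u\nu\cdot R_{u'}\nu .$$
A connected stable network is BPS exactly when all its twists vanish. Let us see how a twisted edge can decay.

Label the strings leaving $u$ by $i=1,\dots,m$, in counterclockwise order of their charges, with the twisted edge first. Indices are taken modulo $m$. The points $P_i=k_1+\dots+k_i$ are the corners of a convex lattice polygon, with $P_0=P_m=0$. Suppose that it has an interior lattice point $P$, at distance $h_i$ from the line of the $i$-th side. Such a point is known to give a zero mode in which the junction opens into a ring [19,9]. We need its explicit form.

For $c>0$, put $z_i=u+(c/h_i)n_i$, and add the loops $u\to z_i\to z_{i+1}\to u$ with charges $P-P_i$. They cancel the original strings between $u$ and the $z_i$, and leave a ring whose side from $z_i$ to $z_{i+1}$ carries $P-P_i$. If $\gamma_i$ is the interior angle of the polygon at $P_i$, then
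$$P-P_i=\frac{h_i\hat k_{i+1}-h_{i+1}\hat k_i}{\sin\gamma_i},\qquad z_{i+1}-z_i=\frac{c\,\sin\gamma_i}{h_ih_{i+1}}\,R_u(P-P_i).$$
The ring is thus aligned with $R_u$. It delivers the same charges to the $z_i$ as the strings it replaces, so by the equality case of (5) the mass is unchanged.

Now suppose that the lengths of the edges at $u$ satisfy
$$h_1\ell_1\le h_i\ell_i\qquad\text{for all }i .\tag{15}$$
We may then increase $c$ to $h_1\ell_1$, at which point $z_1$ reaches $u'$. Two ring strings now leave $u'$. They are aligned with $R_u$, and their charges $P-P_1$ and $P_0-P$ have opposite non-zero components along $\nu$.

Among the old strings at $u'$, choose one whose charge $k'$ is not parallel to $k_1$. Pair it with the ring string whose charge $k''$ has $\nu$-component of the opposite sign. Their directions obey
$$n'\cdot n''-\hat k'\cdot\hat k''=|\nu\cdot\hat k'|\,|\nu\cdot\hat k''|\,(1-\cos\theta)>0 .$$
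This violates (7), so an arbitrarily small merging move lowers the mass. Hence, under (15), the network is not a ground state, and it reaches a lighter one without crossing any barrier. The triangles used for the ring lie within $\max_{i\ge2}c/h_i$ of the twisted edge, so
$$\rho(\Gamma)\le\frac{h_1\ell_1}{\min_{i\ge2}h_i} .\tag{16}$$

This can happen with small, relatively prime charges. Let the strings $(1,0)$, $(1,3)$ and $(-2,-3)$ leave $u$, and let the first split at $u'$ into $(0,1)$ and $(1,-1)$. The centroid of the charge triangle at $u$ is a lattice point, with $h_i=1/|k_i|$. Any non-planar network of this type with balanced forces is therefore not a ground state if $\ell_1/|k_1|\le\ell_i/|k_i|$ for $i=2,3$.

Next, we consider $N\Gamma$ for an arbitrary stable network with a twisted edge. The polygon is dilated by $N$. We take $P$ on the first lattice line parallel to side 1 on its inner side, as close as possible to the midpoint of that side. Then
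$$h_1=1/|k_0|,\qquad h_i\ge\kappa N-\kappa'\quad(i\ge2),\tag{17}$$
where $\kappa,\kappa'>0$ depend only on the charges at $u$. Here we have used that the midpoint of side 1 is at positive distance from the lines of all other sides. For large $N$, the point $P$ is interior and (15) holds, so the bound (16) is of order $1/N$.

In the other direction, $N\big(\sqrt{N^2T^2+4/|k_0|^2}-NT\big)$ increases with $N$. The gap (11) for $N\Gamma$ is therefore at least $\eta/N$, and the radius (14) is at least $\rho_e/N$. The two estimates match.

**(B)** *If a stable network $\Gamma$ has a twisted edge, there are constants $C_1,C_2>0$ such that, for all sufficiently large $N$,*
$$C_1/N\le\rho(N\Gamma)\le C_2/N .$$

It is natural to ask whether a twisted network can be a ground state at all. Let $H$ consist of two three-string junctions $u,u'$ obeying (8), joined by an edge $e$ of charge $k$, length $\ell$ and twist $\theta\ne0$. Let its four legs have length $r<\ell/4$. They end on sources $x_1,x_2$ near $u$ and $x_3,x_4$ near $u'$.

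Take any configuration $\Gamma'$ with the same sources and $M(\Gamma')\le M(H)$. The closed $r$-neighbourhood of $e$ is convex and contains the sources. Moving every end point of $\Gamma'$ to its nearest point in this set lengthens no segment, so we may assume that $\Gamma'$ lies in it. Each hyperplane normal to the middle half of $e$ separates $x_1,x_2$ from $x_3,x_4$, and is therefore crossed by total charge $k$.

We now repeat the argument of section 3 with $\rho=r$, cutting only the edge $e$. We use $\Phi_u(x)=R_u^T(x-u)$ and the corresponding map at $u'$. These satisfy (9), and their source terms in (5) equal the masses of the legs. Hence (13) holds with two terms, and $H$ is a ground state if $r\le\rho_e$.

If $T_\Sigma$ is the sum of the five tensions, then $M(H)\le T_\Sigma\ell$. Applying the argument to $NH$, we find that it is a ground state for
$$N\le c_1\frac\ell r,\qquad c_1=\frac1{40}\sqrt{\frac\eta{T_\Sigma}} .\tag{18}$$
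By (15) and (17), it is not a ground state for
$$N\ge c_2\frac\ell r,\qquad c_2=\frac{\kappa'+1/|k_0|}{\kappa} .\tag{19}$$

We can also exclude a marginal decay into BPS states. Let $k$ be primitive and $c_1\ell/r\ge1$. Suppose that BPS networks $\Gamma_\alpha$, ending on the sources and aligned with isometries $R_\alpha$, have the same total charges and total mass as $H$. By force balance no junction is an extreme point of the convex hull of $\Gamma_\alpha$. Each $\Gamma_\alpha$ thus lies in the convex hull of the sources, and the preceding argument applies to their superposition as it stands.

Since the average of $B$ is strictly positive when $X$ has no zero, there must be a slice with $X=0$. Cut at this slice alone, and apply (5) with $\Phi_u$ on one side and $\Phi_{u'}$ on the other. The two bounds add up to $M(H)$, so both are equalities. All strings on the $u$ side are therefore aligned with $R_u$, and all others with $R_{u'}$.

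Because $k$ is primitive, just one string crosses the slice. Let it belong to $\Gamma_1$. The isometry $R_1$ agrees with $R_u$ and $R_{u'}$ on $k$, but it differs from at least one of them, say $R_u$. On the $u$ side, every string of $\Gamma_1$ then has charge parallel to $k$ and runs parallel to $e$. The points $x_1$ and $x_2$ lie on different lines parallel to $e$, and only one such line carries charge across the slice. So one of these sources, say $x_2$, receives no charge from $\Gamma_1$.

The remaining strings on the $u$ side must then carry $Q_2$ from $x_1$ to $x_2$. Being aligned with $R_u$, they have mass $|Q_2|\,n_2\cdot(x_2-x_1)$, where $n_a$ is the direction of the leg ending at $x_a$. Since $x_2-x_1=r(n_2-n_1)$ is not parallel to $n_2$, this is less than $|Q_2||x_2-x_1|$. That contradicts (5), and we conclude:

**(C)** *For every non-zero twist, $NH$ is a ground state when $N\le c_1\ell/r$ and is not one when $N\ge c_2\ell/r$, where $c_1,c_2>0$ depend only on the charges and on $\phi,\chi$. If the middle charge is primitive and $\ell\ge r/c_1$, then $H$ is strictly lighter than every superposition of BPS networks with the same total charges.*

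&nbsp;

**5.** Let us now find the mass to which a network of large charge can relax. The best bound available from (5) is
$$M_0(Q)\ge E(Q)\equiv\max\Big\{\sum_aQ_a\cdot\Phi_a\ :\ |\Phi_a-\Phi_b|\le d_{ab}\Big\},\qquad d_{ab}=|x_a-x_b| .\tag{20}$$
Up to sign, the quantity being maximized is the source term of (2). Restricting to linear potentials shows that $E\ge M_{BPS}$.

There is a dual expression, which is the finite case of the duality in [16]:
$$E(Q)=\min\Big\{\sum_{a<b}d_{ab}|\pi_{ab}|\ :\ \pi_{ab}=-\pi_{ba}\in{\mathbb R}^2,\ \sum_a\pi_{ab}=Q_b\Big\}.\tag{21}$$
Indeed, the right side is a norm on the space of real charges with zero sum. From $\sum_bQ_b\cdot\Phi_b=\sum_{a<b}\pi_{ab}\cdot(\Phi_b-\Phi_a)$, its dual norm is $\max|\Phi_a-\Phi_b|/d_{ab}$, and (21) follows. The same identity shows that optimal $\Phi$ and $\pi$ satisfy
$$\Phi_b-\Phi_a=d_{ab}\,\hat\pi_{ab}\qquad\text{whenever }\pi_{ab}\ne0 .\tag{22}$$

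The $\pi_{ab}$ describe straight strings between the sources, but their charges are not quantized. We correct this by the standard rounding of flows. Expand $N\pi_{ab}$ in a basis $b_1,b_2$ of $\Lambda$, and consider one component. Its net flow into each source is an integer, so no source meets exactly one edge with non-integer flow. Such edges, if there are any, therefore contain a cycle. We push flow around the cycle until one of its values first becomes an integer, and repeat.

This produces lattice charges $N\pi_{ab}+\delta_{ab}$ with $|\delta_{ab}|\le\beta\equiv|b_1|+|b_2|$. The correction $\delta$ has no net flow into any source, and it vanishes wherever $\pi$ does. For $\pi_{ab}\neq0$,
$$|N\pi_{ab}+\delta_{ab}|\le N|\pi_{ab}|+\hat\pi_{ab}\cdot\delta_{ab}+\frac{\beta^2}{2N|\pi_{ab}|} .$$
When we multiply by $d_{ab}$ and sum, (22) turns the linear terms into $\sum_{a<b}\delta_{ab}\cdot(\Phi_b-\Phi_a)=0$. Therefore
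$$0\le M_0(NQ)-NE(Q)\le\min\Bigg\{\beta\sum_{a<b}d_{ab},\ \ \frac{\beta^2}{2N}\sum_{a<b,\ \pi_{ab}\ne0}\frac{d_{ab}}{|\pi_{ab}|}\Bigg\},\tag{23}$$
where the first entry comes from the triangle inequality.

One might hope to improve the rate $1/N$ by using junctions. The following example shows that this is impossible in general. In a plane with coordinates $(x,y)$, put the charges $Q_\pm=b_1\pm b_2$ at $(\pm L,0)$, and the charge $-b_1$ at each of $(0,\pm1)$. Let $\hat m$ be the unit bisector of $Q_+$ and $Q_-$, and let $\nu_\pm$ be unit normals to $Q_\pm$. Choose $L$ so large that $D=\sqrt{L^2+1}$ satisfies $D\,\hat m\cdot\hat Q_\pm\ge3$. Sending $Q_\pm/2$ from each of the middle sources shows that
$$E\le E_*\equiv D\,(|Q_+|+|Q_-|).$$

Take any configuration of mass $M$ with $N$ times these charges, $N$ odd. As before, we may project it into the convex hull of the sources. Divide it into its part in $x\ge0$ and the rest. These deliver $NQ_\pm$ to $(\pm L,0)$ and lattice charges $\mu_{\pm,j}$ to points $(0,y_j)$ with $|y_j|\le1$. For $|y_j|<1$ we have $\mu_{+,j}+\mu_{-,j}=0$.

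Put $G_\pm(y)=\sum_{y_j>y}\mu_{\pm,j}$, so that $G_++G_-=-Nb_1$ for $|y|<1$. The $Q_\pm$ are primitive, and for odd $N$ the vector $Nb_1$ is not an integer combination of them. So $G_+\parallel Q_+$ and $G_-\parallel Q_-$ cannot both hold, and
$$|\nu_+\cdot G_+|+|\nu_-\cdot G_-|\ge h\equiv\min_\pm\frac1{|Q_\pm|} .\tag{24}$$

On the two parts we use, for $0\le\epsilon\le\frac12$, the potentials
$$\Phi_\pm(\pm L,0)=D\hat Q_\pm,\qquad\Phi_\pm(0,y)=\frac{1-y^2}4\,\hat m+\epsilon\,\nu_\pm\int_0^y{\rm sgn}(\nu_\pm\cdot G_\pm)\,dy' .$$
They are 1-Lipschitz on the segment $x=0$, $|y|\le1$. Moreover,
$$|\Phi_\pm(0,y)-D\hat Q_\pm|^2\le D^2-\Big(\frac32-\frac1{16}-\frac14\Big)(1-y^2)+\epsilon^2\le L^2+y^2+\epsilon^2 .$$
Their Lipschitz constants are thus at most $\sqrt{1+\epsilon^2/L^2}$.

We add the two inequalities (5). The terms containing $\hat m$ cancel. Since $\sum_j\nu_\pm\cdot\mu_{\pm,j}=0$, summation by parts turns the terms containing $\epsilon$ into $\epsilon\int_{-1}^1|\nu_\pm\cdot G_\pm|\,dy$. By (24),
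$$M\sqrt{1+\epsilon^2/L^2}\ge NE_*+2h\epsilon .$$
For large $N$ we may take $\epsilon=2hL^2/(NE_*)$, which gives
$$M_0(NQ)\ge\sqrt{N^2E_*^2+4h^2L^2} .$$
This exceeds $NE$ by at least a constant times $1/N$, as claimed.

**(D)** *For any positions of the sources, $M_0(Q)-E(Q)$ is bounded uniformly in the charges. For fixed $Q$,*
$$M_0(NQ)=NE(Q)+O(1/N),$$
*and straight strings between the sources already achieve this accuracy. For every value of $\phi$ and $\chi$, there are four sources for which the order $1/N$ cannot be improved.*

These results together characterize supersymmetry by mass alone. A BPS network has $M=M_{BPS}=E$. A network with $M=E$ has all its multiples as ground states. If all multiples of a network are ground states, then by (A) it obeys (8), and by (B) it has no twist. Thus *for a connected network $\Gamma$ the following are equivalent: $\Gamma$ is BPS; $M(\Gamma)=E(Q)$; $N\Gamma$ is a ground state for every $N$.* For any other connected network, $N$ copies are heavier than a suitable set of straight strings by $N[M(\Gamma)-E(Q)]-O(1/N)$, which grows linearly with $N$.

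As an illustration, take $H$ at $\chi+ie^{-\phi}=e^{i\pi/3}$, with all five strings of the lowest tension. In units of this tension, $Q_{1,2}=\frac12(-1,\pm\sqrt3)$ and $Q_{3,4}=\frac12(1,\pm\sqrt3)$. The distances are $d_{12}=d_{34}=\sqrt3\,r$ and
$$d_{13}^2=d_{24}^2=(\ell+r)^2+3r^2\sin^2\tfrac\theta2,\qquad d_{14}^2=d_{23}^2=(\ell+r)^2+3r^2\cos^2\tfrac\theta2 .$$
Put $\xi=\sqrt{(\ell+r)^2-3r^2\sin^2(\theta/2)}$, which exceeds $r$. The potentials
$$\Phi_{1,2}=\tfrac12(-\xi,\pm\sqrt3\,r),\qquad\Phi_{3,4}=\tfrac12(\xi,\pm\sqrt3\,r)$$
are admissible in (20). The flow with $\pi_{13}=\pi_{24}=0$ and
$$\pi_{14}=\frac{\Phi_4-\Phi_1}{2\xi},\qquad\pi_{23}=\frac{\Phi_3-\Phi_2}{2\xi},\qquad\pi_{21}=\pi_{43}=\Big(0,\tfrac{\sqrt3}2\big(1-\tfrac r\xi\big)\Big)$$
has the right charges and satisfies (22), so both are optimal. For $\theta\ne0$ we get three different masses,
$$M(H)=\ell+4r\quad>\quad E=\xi+3r\quad>\quad M_{BPS}=\ell+r+3r\cos\tfrac\theta2 .$$
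The ground state mass per copy equals the first of these for $N\le c_1\ell/r$ and tends to the second as $N\to\infty$. It stays a finite distance above the BPS bound.

We end with some comments on the scope of these results. They concern the classical static energy of thin probe strings in a constant background. Forces mediated by bulk or D3-brane fields and quantum corrections are not included, so we make no claim about the exact dyon spectrum of the gauge theory. We have also not found the best constants in (18) and (19). It would be interesting to compute the exact critical multiplicity as a function of the twist, and to see whether it has a counterpart among the non-BPS Yang-Mills solutions of [20].

&nbsp;
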